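\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\title{Quaternionic Monopoles and a Trace Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Okonek and Teleman which describes the quaternionic monopoles on a K\"ahler surface in terms of stable pairs. In rank two the projective vortex equation implies one scalar identity, and this identity gives both uniqueness and the a priori estimate needed for existence. When the section is non-zero, no subsheaf has to be constructed. When it vanishes, we construct one by elementary function theory. No form of the Kobayashi--Hitchin correspondence is assumed.
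\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In 1995 Okonek and Teleman [OT2] introduced the quaternionic monopole equations, a non-abelian version of the Seiberg--Witten equations [W]. Their main result, [OT2, Theorem 7.3], says that on a K\"ahler surface the moduli space of irreducible solutions consists of two copies of a moduli space of stable holomorphic pairs $(\EE,\varphi)$, which meet along the Donaldson moduli space. We reprove it in full, including the real analytic structures, as Theorem 5.2.

The hard step is to solve the projective vortex equation on a stable pair. In [OT2] split and non-split pairs are treated separately. For the latter a Donaldson type functional is minimized with the help of Bradlow's main estimate [B], which follows Simpson [Sim]. The theorem was extended to $PU(2)$-monopoles in [T] (see also [FL]), and it is now a case of the universal correspondence of L\"ubke and Teleman [LT], which is proved by the continuity method of Uhlenbeck and Yau [UY]. To our knowledge, all these proofs depend, for every $\varphi$, on the theorem of [UY] that weakly holomorphic subbundles come from coherent subsheaves.

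Our argument runs as follows. Write the unknown metric as a positive endomorphism $h$ of determinant 1. The equation becomes
$$\Theta+i\Lambda\db(h^{-1}\partial h)+(Bh)_0=0,\qquad B=\tfrac12\varphi\varphi^*,$$
where $\Theta$ is the trace-free mean curvature of the background metric. We allow $B$ to be any semipositive endomorphism, and deform it to one for which $h=1$ is a solution. With $\tau=\tr h$ and $q=h/\tau$, the Cayley--Hamilton theorem gives
$$i\Lambda\db\partial\log\tau+|q^{-1/2}\partial q|^2+\tfrac12\tr(Bh)=\tau^{-1}\tr B-\tr(\Theta q).$$
The right side is bounded. If $h$ degenerates, it follows that $1-q$ tends to a rank one projection which fixes $\varphi$. For $\varphi\ne0$ this is the projection onto the line bundle generated by $\varphi$, and the integrated identity says that this line bundle destabilizes the pair.

Thus we need no functional, no main estimate, no derivatives of $\log h$ or of fractional powers of $h$, and no separate existence proof for split pairs. The regularity of the limit projection is an issue only for $\varphi=0$, where the assertion is the Donaldson--Uhlenbeck--Yau theorem [D1], [UY]. We prove this regularity in Section 4, which a reader who accepts that theorem may skip. Outside Section 4 the tools are linear elliptic theory, the implicit function theorem and the Chern--Weil formula.

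Several ideas are borrowed. The continuity method, with a destabilizing projection as weak limit of rescaled metrics, is due to [UY]; Donaldson [D2] explains it in rank two. Our identity is an exact form of the known inequality for the Laplacian of $\log\tr h$ [Sim, Lemma 3.1]. The closest deformation to ours is that of Wang, Yang and Yau [WYY], who perturb the Hermitian--Einstein equation by a prescribed positive tensor. The gradient estimate combines Donaldson's rescaling argument [D1] with a Liouville argument of a kind familiar from harmonic maps. Section 4 restricts to complex lines, as do [UY] and Popovici [P]. Where [P] appeals to Shiffman's theorem on separately meromorphic functions [Sh], we use a polynomial expansion in the manner of Bernstein and Siciak [Sic]. The decoupling in Section 1 goes back to [W], and the comparison of charts in Section 5 is the usual slice argument.

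\section{Monopoles on a K\"ahler surface}

Let $(X,\omega)$ be a compact connected K\"ahler surface and $E$ a Hermitian 2-bundle with $\det E=K_X$. The canonical $Spin^c$-structure has spinor bundles $\Sigma^+=\Lambda^{00}\oplus\Lambda^{02}$ and $\Sigma^-=\Lambda^{01}$. Together with $E^\vee$ it defines a $Spin^h$-structure with spinor bundles $\Sigma^\pm\otimes E$.

Throughout, $C$ denotes a unitary connection in $E$ inducing the Chern connection in $K_X$. We write $uv^*$ for $\langle\cdot,v\rangle u$, and the index 0 marks trace-free parts. A \emph{quaternionic monopole} is a pair $(C,\Psi)$, with $\Psi\in A^0(\Sigma^+\otimes E)$, such that $\Psi$ solves the Dirac equation coupled to $C$ and
$$\Gamma\big((F_C^0)^+\big)=(\Psi\Psi^*)_0 .$$
Here $\Gamma$ is Clifford multiplication, and the right side is made trace-free in both factors.

Write $\Psi=\varphi+\alpha$ with $\varphi\in A^0(E)$ and $\alpha\in A^{02}(E)$. The Dirac operator is $\sqrt2(\db_C+\db_C^*)$, and the first column of $\Gamma(F^+)$ has entries $-i\Lambda F$ and $2F^{02}$; these are the standard formulae, normalized as in [OT1]. The equations therefore read
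\begin{equation}\label{mon}
\begin{gathered}
\db_C\varphi+\db_C^*\alpha=0,\qquad F_C^{02}=\tfrac12(\alpha\varphi^*)_0,\\
i\Lambda F_C^0+\tfrac12(\varphi\varphi^*-\alpha\alpha^*)_0=0 .
\end{gathered}
\end{equation}
A solution with $\alpha=0$ will be called a \emph{vortex}.

The gauge group $\GG$ consists of the sections of $SU(E)$, and $(C,\Psi)$ is \emph{irreducible} if its stabilizer lies in $\{\pm1\}$. An element of $SU(2)\setminus\{\pm1\}$ has two distinct eigenvalues, both different from 1. So $(C,\Psi)$ is irreducible exactly when $\Psi\ne0$ or $C$ is an irreducible connection. Let $\MM^*$ be the moduli space of irreducible monopoles. Its subset $\DD^*=\{\Psi=0\}$ is the Donaldson moduli space of irreducible projectively anti-self-dual connections with fixed determinant, modulo $\GG$.

\begin{prop}\label{dec}
Every monopole has $\alpha=0$ or $\varphi=0$.
\end{prop}
\begin{proof}
Apply $\db_C$ to the first equation in (\ref{mon}), substitute the second, and pair with $\alpha$:
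$$0=\|\db_C^*\alpha\|^2+\tfrac12\int_X\Big(|\varphi|^2|\alpha|^2-\tfrac12|\langle\alpha,\varphi\rangle|^2\Big)
\ge\|\db_C^*\alpha\|^2+\tfrac14\int_X|\varphi|^2|\alpha|^2 .$$
Hence $|\varphi||\alpha|=0$, $F_C^{02}=0$ and $\db_C\varphi=0$. If the holomorphic section $\varphi$ is not zero, then $\alpha$ vanishes on a dense set.
\end{proof}

\begin{prop}\label{inv}
There is a real analytic involution $\iota$ of $\MM^*$ which exchanges the subspaces $\{\alpha=0\}$ and $\{\varphi=0\}$ and has fixed point set $\DD^*$.
\end{prop}
\begin{proof}
We use the real structure of the spinor bundles (cf.\ [T]). A local unit section of $\det\Sigma^\pm=(\det E)^{-1}$ determines quaternionic structures $j$ on $\Sigma^\pm$ and on $E$. Changing the section multiplies them by reciprocal phases. So $\iota=j\otimes j$ is a global antilinear isometric involution of $\Sigma^\pm\otimes E$.

It is parallel for every $C$, and it commutes with $\GG$, with Clifford multiplication by real forms, and with $su(\Sigma^+)\otimes su(E)$. The last bundle contains $(\Psi\Psi^*)_0$, so
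$$(\iota\Psi(\iota\Psi)^*)_0=\iota(\Psi\Psi^*)_0\iota^{-1}=(\Psi\Psi^*)_0 .$$
Thus the real affine map $(C,\Psi)\mapsto(C,\iota\Psi)$ preserves the equations and induces an analytic involution of $\MM^*$. Since $j$ sends a line to its orthogonal complement, $\iota$ exchanges $\Lambda^{00}\otimes E$ and $\Lambda^{02}\otimes E$. Gauge transformations preserve these summands, so by Proposition \ref{dec} a class is fixed exactly when $\Psi=0$.
\end{proof}

\section{Stable pairs}

A \emph{holomorphic pair of type $(E,K_X)$} consists of a holomorphic structure $\EE$ on $E$, inducing the standard one on $K_X$, and a section $\varphi\in H^0(\EE)$. Pairs are classified modulo the group $\GG^\C$ of sections of $SL(E)$. We identify $\EE$ with its Chern connection $C$, write $\partial,\db$ for the operators which $C$ induces on $\mathrm{End}\,E$, and put
$$\Theta=i\Lambda F_C^0,\qquad \mu=\tfrac12\deg E,\qquad \deg=c_1\cup[\omega].$$

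A \emph{line subsheaf} is a holomorphic line bundle $L$ with a non-zero morphism $\sigma:L\to\EE$. It is \emph{saturated} if $\sigma$ has finitely many zeros. Every line subsheaf lies in a unique saturated one, of at least the same degree. In particular, a section $\varphi\ne0$ lies in exactly one saturated line subsheaf $L_\varphi=\mathcal O(D_\varphi)$, where $D_\varphi$ is the divisorial part of its zero locus.

\begin{defn}[{[OT2]}]\label{def}
The pair $(\EE,\varphi)$ is stable if one of the following holds:

i) $\max(\mu,\sup_{L'}\deg L')<\inf_L(2\mu-\deg L)$, where $L'$ runs over all line subsheaves and $L$ over those which contain $\varphi$;

ii) $\EE=\EE'\oplus\EE''$ is a sum of line bundles, $0\ne\varphi\in H^0(\EE')$, and $\deg\EE'<\mu$.
\end{defn}

The following reformulation is essentially [OT2, Lemma 5.5].

\begin{lem}\label{stab}
A pair is stable if and only if $\deg L<\mu$ for every saturated line subsheaf $L$ containing $\varphi$.
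\end{lem}
\begin{proof}
Necessity is clear. For the converse we may assume that such an $L$ exists, since otherwise i) is vacuous. The wedge product gives a morphism $\EE\to Q:=K_X\otimes L^{-1}$ with kernel $L$. So every line subsheaf is isomorphic to $L(-D)$ or $Q(-D)$ for a divisor $D\ge0$. A bound on $\deg D$ bounds the mass of $D$, hence its class in the lattice $H^2(X,\mathbb Z)/\text{torsion}$. Therefore the supremum and the infimum in i) are attained.

For $\varphi=0$ this proves i). For $\varphi\ne0$ the right side of i) is $\deg Q>\mu>\deg L$. So i) can fail only if some $L'$ maps isomorphically onto $Q$. Then $\EE=L\oplus L'$, and ii) holds.
\end{proof}

Let $p$ be the orthogonal projection onto a saturated line subsheaf $L$, defined away from the zeros of $\sigma$. The Chern--Weil formula states that
\begin{equation}\label{cw}
2\pi(\deg L-\mu)=\int_X\big(\tr(\Theta p)-|\partial p|^2\big).
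\end{equation}
This is the integral of the Gauss--Codazzi equation $i\Lambda F_L=\tr(i\Lambda F_C\,p)-|\partial p|^2$ for the induced metric on $L$ [K]. The zeros of $\sigma$ contribute nothing. Indeed, the induced metric is $|\sigma|^2$ times a smooth one, $\log|\sigma|$ is square integrable, and the Laplacians of the usual cut-off functions around a point of $\mathbb R^4$ are bounded in $L^2$ and have shrinking supports.

\begin{prop}\label{easy}
An irreducible vortex $(C,\varphi)$ defines a stable pair.
\end{prop}
\begin{proof}
Here $\Theta=-\frac12(\varphi\varphi^*)_0$. If $L$ is saturated and contains $\varphi$, then (\ref{cw}) gives
$$2\pi(\deg L-\mu)=-\tfrac14\|\varphi\|^2-\|\partial p\|^2 .$$
If this vanishes, then $\varphi=0$ and $p$ is parallel. In particular $p$ is holomorphic, so it extends over $X$ by Hartogs' theorem and reduces $C$.
\end{proof}

\section{The vortex equation and its trace}

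For a smooth Hermitian endomorphism $B\ge0$ of $E$ put
$$m(C,B)=i\Lambda F_C^0+B_0 .$$
A holomorphic pair is a vortex when $m(C,\frac12\varphi\varphi^*)=0$. Call $(C,B)$ irreducible if $B\not\equiv0$ or $C$ is irreducible.

An element $g\in\GG^\C$ acts by $\db_C\mapsto g\db_Cg^{-1}$, $\varphi\mapsto g\varphi$ and $B\mapsto gBg^*$. With $h=g^*g$, the transformation rule for the curvature shows that $g^{-1}m(g\cdot(C,B))g$ is the left side of the equation
\begin{equation}\label{V}
\Theta+i\Lambda\db(h^{-1}\partial h)+(Bh)_0=0 .
\end{equation}
By a \emph{solution} of (\ref{V}) we mean a smooth positive Hermitian $h$ with $\det h=1$. For $B=\frac12\varphi\varphi^*$ this is the projective vortex equation.

Let $P=i\Lambda\db\partial$; on functions it is half the non-negative Laplacian. Let $\nabla_a$ be the components of $\partial$ in a unitary coframe. For every positive Hermitian $h$, the Leibniz rule gives
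\begin{equation}\label{leib}
h\cdot i\Lambda\db(h^{-1}\partial h)=Ph+\sum_a(\nabla_ah)^*h^{-1}\nabla_ah .
\end{equation}

\begin{lem}
Let $h$ solve (\ref{V}), and put $\tau=\tr h\ge2$ and $q=h/\tau$. Then
\begin{equation}\label{id}
P\log\tau+|q^{-1/2}\partial q|^2+\tfrac12\tr(Bh)=\tau^{-1}\tr B-\tr(\Theta q).
\end{equation}
\end{lem}
\begin{proof}
Multiply (\ref{V}) by $q$ and take the trace. We have $h^{-1}\partial h=\partial\log\tau+q^{-1}\partial q$ and $\tr q=1$. By (\ref{leib}), applied to $q$, the middle term therefore gives $P\log\tau+|q^{-1/2}\partial q|^2$. Since $h^2=\tau h-1$, the last term gives
$$\tau^{-1}\tr(Bh^2)-\tfrac12\tr(Bh)=\tfrac12\tr(Bh)-\tau^{-1}\tr B .$$
\end{proof}

\begin{lem}\label{uni}
Let $(C,B)$ be irreducible with $m(C,B)=0$.

1. The only solution of (\ref{V}) is $h=1$.

2. The derivative $\LL$ at $s=0$ of $s\mapsto m(e^{s/2}\cdot(C,B))$ is an isomorphism $L^2_{l+1}\to L^2_{l-1}$ on trace-free Hermitian endomorphisms, for every $l\ge3$.
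\end{lem}
\begin{proof}
1. With $\Theta=-B_0$, the integral of (\ref{id}) is
$$\|q^{-1/2}\partial q\|^2+\int_X\big(\tfrac12-\tau^{-1}\big)\tr\big(B(h+1)\big)=0 .$$
Both terms are non-negative. So $q$ is parallel, and hence so is $h=q/\sqrt{\det q}$. If $h\ne1$, its eigenbundles reduce $C$, and $\tau>2$ forces $B\equiv0$.

2. We have $\LL s=Ps+(Bs)_0$. This differs from $\frac12\nabla^*\nabla s$ by a term of order zero, so $\LL$ has index 0. Moreover
$$\langle\LL s,s\rangle_{L^2}=\|\partial s\|^2+\int_X\tr(sBs).$$
A non-zero $s\in\ker\LL$ is thus parallel and reduces $C$. Being trace-free and Hermitian, it is invertible, so again $B\equiv0$.
\end{proof}

Now fix a stable pair $(\EE,\varphi)$. Choose a constant $\lambda$ so large that
$$A:=\lambda-\Theta-\tfrac12(\varphi\varphi^*)_0$$
is positive definite, and set
$$B_t=\tfrac12\varphi\varphi^*+tA,\qquad0\le t\le1 .$$
Then $h=1$ solves (\ref{V}) for $B=B_1$.

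\begin{prop}\label{c0}
The solutions of (\ref{V}) with $B=B_t$, $0\le t\le1$, are uniformly bounded.
\end{prop}
\begin{proof}
Suppose that $h_j$ are solutions with $\sup\tau_j\to\infty$. We pass to subsequences freely, and $c$ denotes constants independent of $j$.

Since $0<q_j<1$, the right side of (\ref{id}) is bounded, and so $P\log\tau_j\le c$. Green's formula, with a Green function normalized to be non-negative, shows that $\sup\log\tau_j$ exceeds the mean value of $\log\tau_j$ by at most a constant:
$$\int_X(\sup\log\tau_j-\log\tau_j)\le c .$$
Hence $\tau_j\to\infty$ in measure, and we may assume almost everywhere.

Integrating (\ref{id}) gives
\begin{equation}\label{int}
\|q_j^{-1/2}\partial q_j\|^2+\tfrac14\int_X\tau_j\langle q_j\varphi,\varphi\rangle\le c\int_X\tau_j^{-1}-\int_X\tr(\Theta q_j).
\end{equation}
As $|\db q_j|=|\partial q_j|\le|q_j^{-1/2}\partial q_j|$, we may assume that $q_j\to q$ weakly in $L^2_1$, strongly in $L^2$, and almost everywhere. Then $\tr q=1$ and $\det q=\lim\tau_j^{-2}=0$. So $p=1-q$ is almost everywhere an orthogonal projection of rank one. Fatou's lemma and lower semicontinuity, applied to (\ref{int}), give
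\begin{equation}\label{lim}
p\varphi=\varphi,\qquad\|\partial p\|^2\le\int_X\tr(\Theta p).
\end{equation}

If $\varphi\ne0$, then $p$ is the projection onto $L_\varphi$. By (\ref{cw}) and (\ref{lim}) we have $\deg L_\varphi\ge\mu$, contrary to stability.

If $\varphi=0$, we use the relation $1-q_j=\tau_j^{-2}q_j^{-1}$. It gives
$$|(1-q_j)\partial q_j|\le|(1-q_j)^{1/2}\partial q_j|=\tau_j^{-1}|q_j^{-1/2}\partial q_j|,$$
which tends to 0 in $L^1$. Hence $p\,\partial p=0$. Taking adjoints and differentiating $p^2=p$, we obtain $(1-p)\db p=0$. By Proposition \ref{reg} below, $p$ is the projection onto a saturated line subsheaf. This subsheaf again has degree at least $\mu$, contrary to stability.
\end{proof}

\begin{lem}\label{c1}
These solutions are bounded in $C^k$ for every $k$.
\end{lem}
\begin{proof}
Since $\det h=1$, Proposition \ref{c0} bounds $h^{-1}$ as well. By (\ref{V}), the right side of (\ref{leib}) is then uniformly bounded.

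Suppose that $\rho_j=\max|\nabla h_j|\to\infty$, the maximum being attained at $x_j\to x$. Near $x$ take a unitary frame of $E$ and holomorphic coordinates which are orthonormal at $x$. The matrix functions $H_j(z)=h_j(x_j+z/\rho_j)$ and their gradients are bounded. By (\ref{leib}) and interior elliptic estimates, they are locally bounded in $L^r_2$ for all $r<\infty$. A subsequence converges in $C^1_{\rm loc}$ to a bounded positive $H$ on $\C^2$ with $\det H=1$ and $dH(0)\ne0$, which satisfies, as a distribution,
$$\sum_a\partial_a\partial_{\bar a}H=\sum_a(\partial_aH)^*H^{-1}\partial_aH\ge0 .$$

Let $H_\infty$ be a limit of the averages of $H$ over balls with centre 0 and radii $r_i\to\infty$. As $H$ is bounded, any other centre gives the same limit. The mean value inequality for the subharmonic functions $\langle Hv,v\rangle$ then gives $H\le H_\infty$ everywhere. The averages of $\tr(H_\infty-H)\ge0$ tend to 0, so $H_\infty$ is a limit of values of $H$, and $\det H_\infty=1$. But positive matrices $H\le H_\infty$ with the same determinant are equal. Thus $H$ is constant, a contradiction.

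So $\nabla h$ is bounded, and therefore $Ph$ is bounded. The $L^r$ and Schauder estimates, applied to (\ref{V}), now bound all derivatives.
\end{proof}

\begin{thm}\label{KH}
A holomorphic pair is stable if and only if its $\GG^\C$-orbit contains an irreducible vortex. This vortex is unique modulo $\GG$, and its stabilizers in $\GG$ and in $\GG^\C$ coincide.
\end{thm}
\begin{proof}
One implication is Proposition \ref{easy}. For a stable pair, let $I$ be the set of $t\in[0,1]$ for which (\ref{V}) with $B=B_t$ has a solution. It contains 1, and it is closed by Proposition \ref{c0} and Lemma \ref{c1}. If $h$ is a solution for some $t>0$, then $h^{1/2}\cdot(C,B_t)$ is an irreducible zero of $m$. Lemma \ref{uni}, the implicit function theorem and elliptic regularity give solutions for all nearby $t$. Hence $I=[0,1]$.

If $h$ is a solution for $t=0$, then $h^{1/2}\cdot(C,\varphi)$ is a vortex. It is irreducible, because for $\varphi=0$ the stable bundle $\EE$ does not split.

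Finally, let $x$ be an irreducible vortex and suppose that $g\cdot x$ is also a vortex. Then $g^*g$ solves (\ref{V}) at $x$, so $g\in\GG$ by Lemma \ref{uni}.
\end{proof}

\section{Weakly holomorphic line bundles}

This section is independent of the previous one, where it was used only for $\varphi=0$. The statement is a special case of the regularity theorem of [UY].

\begin{prop}\label{reg}
Let $p\in L^2_1(\mathrm{End}\,E)$ be almost everywhere an orthogonal projection of rank one, with $(1-p)\db p=0$. Then $p$ is the projection onto a saturated line subsheaf of $\EE$.
\end{prop}
\begin{proof}
Work in holomorphic coordinates and a holomorphic frame, and let $\dagger$ denote the conjugate transpose. The projection $p'=pp^\dagger/\tr(pp^\dagger)$ is of class $L^2_1$, has the same image as $p$, and is orthogonal for the flat metric. Differentiating $p'=pp'$ shows that $(1-p')\db p'=0$. So we may take the metric to be flat.

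Write $\im p=[1:f]$, where $f$ is measurable with values in $\mathbb P^1$. We shall show that locally $f$ agrees almost everywhere with a quotient $\sigma_2/\sigma_1$ of coprime holomorphic functions. The vectors $(\sigma_1,\sigma_2)$ then have isolated zeros and are unique up to units, so they define the required subsheaf. Let $\Delta_r\subset\C$ be the disc of radius $r$, let $\Delta=\Delta_1$, and let $p_0$ be the orthogonal projection onto $e=(1,0)$.

\medskip\noindent\emph{Step 1: one variable. There is an $\varepsilon>0$ with the following property. If $p$ is as above on $\Delta_{2r}$ and
$$\int_{\Delta_{2r}}\big(|dp|^2+r^{-2}|p-p_0|^2\big)\le\varepsilon,$$
then on $\Delta_r$ the function $f$ is holomorphic and $|f|\le1$.}

By scaling we take $r=1$. Put $a=\partial p/\partial\bar z$. The Cauchy transform $T$, a right inverse of $\partial/\partial\bar z$, is bounded from $L^{4/3}$ to $L^4$ by the Hardy--Littlewood--Sobolev inequality. So $u\mapsto T(au)$ has norm $O(\sqrt\varepsilon)$ on $L^4(\Delta_2)$, and the equation $u+T(au)=e$ has a solution with $\|u-e\|_{L^4}=O(\sqrt\varepsilon)$. Now
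$$\partial(pu)/\partial\bar z=au-pau=0,\qquad\|pu-e\|_{L^2}=O(\sqrt\varepsilon).$$
Thus $pu$ is a holomorphic section of $\im p$. For small $\varepsilon$ it satisfies $|pu-e|\le\frac12$ on $\Delta$, which proves the claim.

By Poincar\'e's inequality, the hypothesis holds on every sufficiently small disc after a constant unitary change of frame. So in one variable $f$ is always a holomorphic map to $\mathbb P^1$. In two variables, Fubini's theorem gives the same conclusion on almost every line parallel to a coordinate axis.

\medskip\noindent\emph{Step 2: small energy. There is an $R\ge2$ such that $f$ is a holomorphic map on $\Delta\times\Delta$ whenever $\int|dp|^2$ over $\Delta_{2R}\times\Delta_{2R}$ is small enough.}

We first bound polynomials. The constant $M\ge1$ defined by
$$\log M=\sup_{\zeta\in\C}\int_{z\in\Delta}\log\frac{1+|\zeta|}{|z-\zeta|}$$
is finite, and the integrand is non-negative. Let $U\subset\Delta$ have area $|U|\ge1$, and let $Q$ be a monic polynomial with roots $\zeta_1,\dots,\zeta_n$. Using Jensen's inequality in the last step, we get
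\begin{equation}\label{pol}
\sup_\Delta|Q|\le\prod_i(1+|\zeta_i|)\le M^n\exp\Big(\frac1{|U|}\int_U\log|Q|\Big)\le M^n\|Q\|_{L^2(U)} .
\end{equation}

Take $R=4M^2$. After a unitary change of frame, Poincar\'e's inequality makes $p-p_0$ small in $L^2$. By Fubini's theorem there are then sets $U_1,U_2\subset\Delta$ of area at least 1 such that Step 1 applies to $\{z\}\times\Delta_{2R}$ for $z\in U_1$, and to $\Delta_{2R}\times\{w\}$ for $w\in U_2$. Let $a_n(z)$ and $b_k(w)$ be the orthonormal polynomials of $L^2(U_1)$ and $L^2(U_2)$, indexed by degree, and put
$$c_{nk}=\langle f,a_nb_k\rangle_{L^2(U_1\times U_2)} .$$

For $w\in U_2$ the function $f(\cdot,w)$ is holomorphic and bounded by 1 on $\Delta_R$. On $\Delta$ it is therefore within $2R^{-n}$ of its Taylor polynomial of degree $<n$, which is orthogonal to $a_n$. Hence $f(\cdot,w)$ lies in the closed span of the $a_n$, and $|c_{nk}|\le2\pi R^{-n}$. The same holds with the variables exchanged. It follows that
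$$f=\sum c_{nk}a_nb_k\ \text{ in }L^2(U_1\times U_2),\qquad|c_{nk}|\le2\pi R^{-(n+k)/2}.$$
By (\ref{pol}) the terms are bounded by $2\pi\,2^{-n-k}$ on $\Delta\times\Delta$, so the series defines a holomorphic function $G$ there. The identity theorem on horizontal lines gives $f=G$ almost everywhere on $\Delta\times U_2$. On vertical lines it then gives $f=G$ almost everywhere on $\Delta\times\Delta$.

\medskip\noindent\emph{Step 3: the remaining points.} Let $Y$ be the complement of the largest open set on which $f$ agrees almost everywhere with a holomorphic map to $\mathbb P^1$. By Step 2 and scaling, every $y\in Y$ satisfies
$$\limsup_{r\to0}\ r^{-2}\int_{|x-y|<r}|dp|^2>0 .$$
For any integrable function in place of $|dp|^2$, the set of such points has two-dimensional Hausdorff measure zero [EG, \S2.4.3].

Fix $y\in Y$. The radial projection of $Y\setminus\{y\}$ from $y$ to $\mathbb P^1$ is locally Lipschitz, so its image has measure zero. We can thus choose affine coordinates $(z,w)$ centred at $y$ such that $Y\cap\{w=0\}=\{y\}$. For suitable $r,\delta>0$, the closed set $Y$ then misses $\{r/2<|z|<r\}\times\Delta_\delta$. Projecting to the $w$-axis, we see that it also misses $\Delta_r\times O$ for an open set $O\subset\Delta_\delta$ of full measure.

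The union of these two products is a Hartogs figure. By E.~E.~Levi's classical theorem [Siu], every meromorphic function on such a figure extends meromorphically to $\Delta_r\times\Delta_\delta$. We apply this to $f$, or to $1/f$ if $f\equiv\infty$. Since the figure has full measure in the bidisc, the proof is complete.
\end{proof}

\section{Comparison of the moduli spaces}

We recall how the two orbifold structures are defined in [OT2]. Let $\mathcal A$ be the space of pairs $(C,\varphi)$ of class $L^2_l$, $l\ge3$, and take gauge transformations of class $L^2_{l+1}$. As usual, every point of either moduli space has a smooth representative. The map $C\mapsto\db_C$ makes $\mathcal A$ a complex affine space on which $\GG^\C$ acts holomorphically. The map
$$\nu(C,\varphi)=(F_C^{02},\db_C\varphi)$$
is holomorphic and $\GG^\C$-equivariant. We regard $m$ as a real analytic map on $\mathcal A$ by putting $B=\frac12\varphi\varphi^*$.

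At a point $x=(C,\varphi)$, let $D\xi=(-\db\xi,\xi\varphi)$ be the infinitesimal action of $\GG^\C$, and let $D_u$ be its restriction to sections of $su(E)$. The two slices through $x$ are
$$V=x+\ker D^*,\qquad W=x+\ker D_u^* .$$
The orbifold $\MM^s$ of \emph{simple} holomorphic pairs, those whose stabilizer lies in $\{\pm1\}$, has as chart at $x$ the germ of $V\cap\{\nu=0\}$. By (\ref{mon}), the closed analytic subspace $\MM^*_{\alpha=0}$ of $\MM^*$ has as chart the germ of $W\cap\{m=0\}\cap\{\nu=0\}$. These zero loci carry the possibly non-reduced structures given by their equations, together with the action of the stabilizer of $x$.

\begin{prop}\label{emb}
The map $J[C,\varphi]=[\db_C,\varphi]$ is an isomorphism of real analytic orbifolds from $\MM^*_{\alpha=0}$ onto an open suborbifold of $\MM^s$. Its image consists of all stable pairs.
\end{prop}
\begin{proof}
By Theorem \ref{KH}, stable pairs are simple, and $J$ is a bijection onto their classes which preserves stabilizers. It remains to identify the two charts at an irreducible vortex $x$.

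Put $\Phi(y)=(D_u^*(y-x),m(y))$ and $S=\{\Phi=0\}=W\cap\{m=0\}$. Since $m$ vanishes on the $\GG$-orbit of $x$, in the splitting $sl(E)=su(E)\oplus i\,su(E)$ we have
$$d_x\Phi\circ D=\begin{pmatrix}D_u^*D_u&*\\0&2\LL\end{pmatrix}.$$
The elliptic operator $D_u^*D_u$ is invertible because the stabilizer of $x$ is finite, and $\LL$ is invertible by Lemma \ref{uni}. So $d_x\Phi\circ D$ is an isomorphism. Hence, near $x$, the set $S$ is a real analytic submanifold whose tangent space is a complement of $\im D$. Also, by the analytic implicit function theorem, for $y\in V$ near $x$ there is a unique small $\xi(y)$ such that
$$\theta(y):=e^{\xi(y)}\cdot y\in S,$$
and $\xi$ is analytic.

The derivative of $\theta:V\to S$ at $x$ is the projection along $\im D$ from one complement onto another. So $\theta$ is a local analytic isomorphism, and it is equivariant under the stabilizer because $\xi$ is unique. Finally,
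$$\nu(\theta(y))=e^{\xi(y)}\cdot\nu(y),$$
where $e^{\xi(y)}$ acts as an invertible linear operator depending analytically on $y$. Thus $\theta$ identifies $V\cap\{\nu=0\}$ with $S\cap\{\nu=0\}$ as analytic spaces. It preserves $\GG^\C$-orbits, so its inverse lifts $J$.
\end{proof}

Two loci remain to be named. The \emph{Brill--Noether locus} consists of the points of $\DD^*$ with $H^0(\EE)\ne0$. The \emph{Seiberg--Witten locus} $\MM^{SW}\subset\MM^*$ consists of the classes for which $C=C'\oplus C''$ preserves a splitting $E=E'\oplus E''$ and $0\ne\Psi\in A^0(\Sigma^+\otimes E')$. For such a pair the curvature equation becomes $\Gamma(F_{C'}^+-F_{C''}^+)=(\Psi\Psi^*)_0$ in $\mathrm{End}_0\Sigma^+$. So $\MM^{SW}$ is the union, over all splittings of $E$, of the moduli spaces of irreducible rank one Seiberg--Witten monopoles with spinor bundle $\Sigma^+\otimes E'$.

\begin{thm}[Okonek--Teleman]
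Let $X$ be a compact K\"ahler surface and $E$ a $U(2)$-bundle with $\det E=K_X$. Let $\MM^*$ be the moduli space of irreducible quaternionic monopoles for the $Spin^h$-structure given by the canonical $Spin^c$-structure and $E^\vee$.
\begin{enumerate}
\item $\MM^*$ is the union of the Zariski closed subspaces $\MM^*_{\alpha=0}$ and $\MM^*_{\varphi=0}$. Both are naturally isomorphic, as real analytic orbifolds, to the moduli space of stable pairs of type $(E,K_X)$.
\item A real analytic involution of $\MM^*$ exchanges the two subspaces. Its fixed point set is their intersection, the Donaldson moduli space $\DD^*$.
\item The closure of $\MM^*\setminus\DD^*$ meets $\DD^*$ in the Brill--Noether locus.
\item In each of the two subspaces, $\MM^{SW}$ corresponds to the stable pairs of type ii) in Definition \ref{def}.
\end{enumerate}
\end{thm}
\begin{proof}
Statements 1 and 2 follow from Propositions \ref{dec}, \ref{inv} and \ref{emb}. The involution $\iota$ fixes $\DD^*$ pointwise. It also preserves $\MM^{SW}$, since it maps $\Sigma^+\otimes E'$ to $\Sigma^+\otimes E''$. So it suffices to prove 3 and 4 in $\MM^*_{\alpha=0}$.

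3. Let $[C,0]\in\DD^*$. If $H^0(\EE)=0$, then $\db_C$ is injective on sections and has closed range. It stays injective for nearby connections, so all nearby vortices have $\varphi=0$. If $0\ne\varphi\in H^0(\EE)$, then the pairs $(\EE,t\varphi)$ are stable by Lemma \ref{stab}, and they tend to $(\EE,0)$ as $t\to0$. By Proposition \ref{emb} the corresponding monopoles tend to $[C,0]$.

4. A vortex in $\MM^{SW}$ gives a stable pair with $\EE=\EE'\oplus\EE''$ and $L_\varphi=\EE'$, which is of type ii). Conversely, let $(C,\varphi)$ be a vortex whose pair is of type ii). The holomorphic automorphism $g=1_{\EE'}\oplus(-1_{\EE''})$ fixes $\varphi$ and has $|\det g|=1$. Pulling back the metric by $g$ therefore gives a solution $h=g^*g$ of (\ref{V}). By Lemma \ref{uni}, $g$ is unitary. So the holomorphic splitting is orthogonal, hence parallel, and $[C,\varphi]\in\MM^{SW}$.
\end{proof}

\section*{References}
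\begingroup\parindent0pt\parskip5pt

[B] Bradlow, S. B.: \emph{Special metrics and stability for holomorphic bundles with global sections}, J. Diff. Geom. 33 (1991)

[D1] Donaldson, S. K.: \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985)

[D2] Donaldson, S. K.: \emph{A journey through the mathematical world of Karen Uhlenbeck}, arXiv:2205.08970

[EG] Evans, L. C.; Gariepy, R. F.: \emph{Measure theory and fine properties of functions}, CRC Press (1992)

[FL] Feehan, P. M. N.; Leness, T. G.: \emph{Virtual Morse--Bott index, moduli spaces of pairs, and applications to topology of smooth four-manifolds}, arXiv:2010.15789

[K] Kobayashi, S.: \emph{Differential geometry of complex vector bundles}, Princeton University Press (1987)

[LT] L\"ubke, M.; Teleman, A.: \emph{The universal Kobayashi--Hitchin correspondence on Hermitian manifolds}, Mem. Amer. Math. Soc. 183 (2006), arXiv:math/0402341

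[OT1] Okonek, Ch.; Teleman, A.: \emph{The coupled Seiberg--Witten equations, vortices, and moduli spaces of stable pairs}, arXiv:alg-geom/9505012

[OT2] Okonek, Ch.; Teleman, A.: \emph{Quaternionic monopoles}, arXiv:alg-geom/9505029

[P] Popovici, D.: \emph{A simple proof of a theorem by Uhlenbeck and Yau}, Math. Z. 250 (2005), arXiv:math/0311031

[Sh] Shiffman, B.: \emph{Complete characterization of holomorphic chains of codimension one}, Math. Ann. 274 (1986)

[Sic] Siciak, J.: \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\C^n$}, Ann. Polon. Math. 22 (1969)

[Sim] Simpson, C. T.: \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988)

[Siu] Siu, Y.-T.: \emph{Techniques of extension of analytic objects}, Marcel Dekker (1974)

[T] Teleman, A.: \emph{Non-abelian Seiberg--Witten theory and stable oriented pairs}, arXiv:alg-geom/9609020

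[UY] Uhlenbeck, K.; Yau, S.-T.: \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), with a note in 42 (1989)

[W] Witten, E.: \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994)

[WYY] Wang, M.; Yang, X.; Yau, S.-T.: \emph{Existence of twisted Hermitian--Einstein metrics on unstable vector bundles}, arXiv:2606.15102

\endgroup
\end{document}
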